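\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ARC}{\mathrm{ARC}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\zip}{\mathrm{zip}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
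\newcommand{\LIN}{\mathsf{LINSPACE}}
\newcommand{\Ppoly}{\mathsf{P}/\mathrm{poly}}
\newcommand{\PNPpoly}{\mathsf{P}^{\mathsf{NP}}/\mathrm{poly}}

\title{The limits of stringological sequence prediction:\\
arithmetic repetitions and polynomial space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\citet{K2} showed that words of low Arithmetic Repetition Complexity (ARC) can
be predicted in polynomial time with few mistakes. She asked whether the memory
and the time per symbol can also be made polynomial in the complexity and the
logarithm of the length $n$. We show that they cannot, unless
$\PSPACE\subseteq\Ppoly$. For predictors with advice, this condition is both
necessary and sufficient. Moreover, unless the polynomial hierarchy collapses,
there is a binary sequence on which her predictor makes $(\log n)^{1+o(1)}$
mistakes, while every predictor running in polylogarithmic space and quasilinear
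time has upper mistake frequency at least $1/2$. If one-way functions exist,
efficient prediction already fails for words of complexity at most $20$. Under
standard assumptions, a tradeoff between efficiency and expressivity is
therefore unavoidable.
\end{abstract}

\section{Introduction}

The introduction has two parts. Section~\ref{sec:problem} describes the question
and what was known about it, and Section~\ref{sec:results} gives our answer.

\subsection{Introduction to the Problem}
\label{sec:problem}

A sequence predictor reads a word from left to right and guesses each symbol
before seeing it. When computation is free, any kind of short description makes
a word predictable: the halving algorithm \citep{Littlestone} makes $O(b)$
mistakes on a word that has a description of $b$ bits. The series
\citep{K1,K2,K3} asks for which kinds of description such a guarantee can be
obtained cheaply. For a word of length $n$ and complexity $m$, the target is
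$m\cdot\poly(\log n)$ mistakes, with memory and time per symbol
$\poly(m,\log n)$. When $m$ is polylogarithmic, this means polylogarithmic space
and quasilinear total time.

The target has been reached for two families of measures. For descriptions based
on \emph{concatenation}, namely straight-line programs and LZ77, it was reached
by \citet{K1}, with a faster implementation by \citet{Avnery}. For descriptions
based on \emph{interleaving}, it was reached for right-to-left automata
\citep{K2} and for layered zipline programs \citep{K3}.

Arithmetic Repetition Complexity subsumes all of these, up to logarithmic
factors. It counts the equations needed to specify a word, when an equation may
fix one symbol or copy one arithmetic progression of positions onto a later one.
Its combinatorial power was studied further by \citet{Mayer}. \citet{K2} gave a
predictor for ARC with $O(m\log n)$ mistakes, but her bounds on its memory and
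its time per symbol are only polynomial in $n$. She asked whether the target can
be reached for ARC \citep[Section~4.3]{K2}. The next paper \citep{K3} regains
efficiency by passing to a weaker measure, and asks whether a loss of
expressivity is necessary. We know of no earlier computational lower bound for
any measure of the series.

\subsection{Introduction to the Results}
\label{sec:results}

We answer the question for ARC. All of our lower bounds allow randomization.
\begin{enumerate}
\item \textbf{A characterization} (Theorem~\ref{thm:main}). ARC has an efficient
predictor with polynomial advice if and only if $\PSPACE\subseteq\Ppoly$. The
negative direction holds even if $\poly(m,\log n)$ mistakes are allowed. If
$\Ptime=\PSPACE$ then no advice is needed, so an unconditional negative answer
would separate these two classes.
\item \textbf{The size of the state} (Theorem~\ref{thm:threshold}). If linear
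space requires exponential circuits, then mistakes and state size cannot both be
$\poly(m)\cdot n^{o(1)}$. This is tight, since $n^{\delta}$ in place of
$n^{o(1)}$ is achievable for every $\delta>0$.
\item \textbf{Failure to beat chance} (Theorem~\ref{thm:chance}). Unless the
polynomial hierarchy collapses, there is one infinite sequence of complexity
$(\log n)^{o(1)}$ on which every predictor with polylogarithmic space and
quasilinear total time has upper mistake frequency at least $1/2$.
\item \textbf{Restricted systems} (Theorem~\ref{thm:twenty}). If one-way
functions exist, efficient prediction fails for systems of $20$ equations. It
also fails for LZ77 extended by the interleaving of two earlier factors.
\end{enumerate}

The first three results rest on an unconditional fact
(Theorem~\ref{thm:universal}): any word computable in space $K$ from a program
of $K$ bits occurs along an arithmetic progression in a word $w$ of length
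$2^{O(K)}$ and complexity $O(K^3)$. So $w$ can contain all the outputs of a
pseudorandom generator, and one further equation appends any of them to $w$.
After reading $w$, a good predictor must be able to predict these outputs.
Although $w$ is exponentially long, the state reached after reading it is short,
and can be wired into a small circuit that breaks the generator.

We use several known ideas. The generator is that of \citet{NW} and
\citet{BFNW}, with the code of \citet{STV}; that it can be evaluated in small
space goes back to \citet{KvM}. \citet{ABKMR} used this generator to show that
distinguishing random strings from strings of low space-bounded Kolmogorov
complexity is $\PSPACE$-hard under nonuniform reductions, which is the closest
precedent for our argument. That pseudorandom functions obstruct learning goes
back to \citet{Valiant} and \citet{GGM}. Storing bits in residues modulo
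distinct primes is classical \citep{SM}, as is computing with maps that are
affine on residue classes \citep{Conway}. \citet{Grabmayer} applied the latter
idea to prove an undecidability result for extended zip-specifications. The new
parts here are the simulations by arithmetic repetition systems, in which every
step must move to an earlier position, and their consequences for prediction.

\section{Setting}

We recall the framework of \citep{K1,K2,K3} and extend it to randomized
predictors and predictors with advice.

\subsection{Preliminaries and Notation}

All words are binary.\footnote{The lower bounds therefore hold over every
alphabet with at least two symbols. The upper bounds extend to any fixed finite
alphabet, with plurality in place of majority.} Positions start at $0$, the
prefix of $x$ of length $t$ is $x[:t]$, and $[n]\coloneqq\{0,\dots,n-1\}$.
Logarithms are binary. For words $u_0,\dots,u_{r-1}$ of equal length,
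$\zip(u_0,\dots,u_{r-1})$ is the word whose symbol at position $rt+i$ is
$u_i[t]$.

We write $\LIN$ for deterministic linear space, and $f_k$ for the restriction of
a Boolean function $f$ to inputs of length $k$. The size of a circuit is its
number of wires. The class $\PNPpoly$ consists of the functions with
polynomial-size circuits that may contain SAT gates. By padding, $\PSPACE$ is
contained in $\Ppoly$, or in $\PNPpoly$, as soon as $\LIN$ is. Either
containment collapses the polynomial hierarchy, by the theorem of \citet{KL} and
its relativization. One-way functions are assumed secure against polynomial-size
circuits.

A function $D:\{0,1\}^L\to\{0,1\}$ \emph{separates} a distribution $\mu$ from a
distribution $\nu$ if
\[
\Pr_{y\sim\mu}[D(y)=1]-\Pr_{y\sim\nu}[D(y)=1]\ge 1/2 .
\]

\subsection{The Prediction Protocol}

A \emph{predictor} $\Pi$ has a state, which is a binary string, and two
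algorithms $\mathcal P$ and $\mathcal U$. It starts in a fixed state $s_0$. In
round $t$ on the word $x$, it predicts $\mathcal P(s_t)$ and then moves to
$s_{t+1}\coloneqq\mathcal U(s_t,x[t])$. We write $M_\Pi(x)$ for the number of
wrong predictions, $S_\Pi(x)$ for $\max_{t<\abs x}\abs{s_t}$, and $T_\Pi(x)$ for
the total number of Turing machine steps in all rounds.

In a \emph{randomized} predictor, the two algorithms toss fresh coins in each
round. Then $M_\Pi$ and $T_\Pi$ denote expectations, and $S_\Pi$ denotes the
worst case over the coins. In a predictor \emph{with advice}, the algorithms
also receive a string of length $\poly(\abs{s_t})$ that depends only on
$\abs{s_t}$. Predictors are deterministic and have no advice unless we say
otherwise.

\subsection{Efficiency Criteria}

\begin{definition}
A predictor $\Pi$ is \emph{feasible} if every round takes time
$\poly(\abs{s_t})$ and $S_\Pi(x)\le\poly(\abs x)$. With respect to a complexity
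measure $C$, it is
\begin{itemize}
\item \emph{statistically efficient} if
$M_\Pi(x)\le(C(x)+1)\cdot\poly(\log\abs x)$ for all $x$;
\item \emph{computationally efficient} if it is feasible and
$S_\Pi(x)\le\poly(C(x),\log\abs x)$ for all $x$.
\end{itemize}
\end{definition}

\section{Arithmetic Repetitions}
\label{sec:arc}

This section shows that small arithmetic repetition systems can carry out
general computations. Its results are unconditional. The proofs not given here
are in Appendix~\ref{app:arc}.

\subsection{Arithmetic Repetition Systems}

A \emph{progression} in $[n]$ is a map $\alpha:[\ell]\to[n]$ of the form
$\alpha(t)=a+rt$, with \emph{step} $r\ge1$ and length $\ell\ge1$. For a word $x$
of length $n$, we call $x[\alpha]\coloneqq x[\alpha(0)]\cdots x[\alpha(\ell-1)]$
an \emph{arithmetic subword} of $x$.

\begin{definition}[recalled from \citealp{K2}]
An \emph{arithmetic repetition system} for a word $x$ of length $n$ is a set of
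true equations of two kinds:
\begin{itemize}
\item a \emph{literal} $x[i]=a$, which covers the position $i$;
\item a \emph{copy} $x[\beta]=x[\alpha]$, where $\alpha,\beta$ are progressions
in $[n]$ of equal length with $\alpha(t)<\beta(t)$ for all $t$. It covers the
positions $\beta(t)$.
\end{itemize}
Every position must be covered. The least number of equations in such a system
is $\ARC(x)$.
\end{definition}

The original definition also allows a copy to have indices $t$ at which
$\alpha(t)<\beta(t)<n$ fails. These indices cover nothing, and the others form an
interval, so the two definitions give the same minimum.

\begin{proposition}
\label{prop:closure}
For all words $x,y$ we have $\ARC(x)\le\ARC(xy)\le\ARC(x)+\ARC(y)$. Moreover,
$\ARC(xy)\le\ARC(x)+1$ if $y$ is an arithmetic subword of $x$, or if $y$ is a
prefix of $vvv\cdots$ for a nonempty suffix $v$ of $x$.
\end{proposition}

\begin{proof}
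For the first inequality, restrict each equation to the part that covers
positions of $x$. For the second, shift a system for $y$ by $\abs x$. In the
last two cases, a single copy covers $y$.
\end{proof}

\begin{theorem}[{\citealp[Theorem~4.11]{K2}}]
\label{thm:kosoy}
There is a feasible predictor that makes $O(\ARC(x)\log\abs x)$ mistakes on
every word $x$ with $\abs x\ge2$.
\end{theorem}

\subsection{Relation to Space-Bounded Computation}

To evaluate a position, one follows copies backwards until a literal is reached.
We will make this walk simulate a machine. The configuration is stored in the
residues of the position, while the magnitude of the position serves as a clock.

\begin{definition}
A \emph{cell machine} has pairwise coprime moduli $p_0,p_1,\dots,p_h\ge2$. A
configuration is a tuple $(q,v_1,\dots,v_h)\in[p_0]\times\dots\times[p_h]$,
where $q$ is the \emph{control state} and $v_j$ is the content of cell $j$. Some
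control states are halting and carry an output bit. Every other control state
$q$ names a cell $j(q)$. A step replaces the pair $(q,v_{j(q)})$ by a pair that
depends only on it, and leaves the other cells unchanged.
\end{definition}

Put $P\coloneqq p_0p_1\cdots p_h$. We say that an integer $i$ \emph{encodes} the
configuration $(i\bmod p_0,\dots,i\bmod p_h)$.

\begin{lemma}
\label{lem:cell}
For every cell machine there is a word $w$ of length $2P^2$, with
$\ARC(w)\le p_0(2+\max_{j\ge1}p_j)$, that has the following property. If
$P^2\le i<2P^2$ and the machine halts from the configuration encoded by $i$,
then $w[i]$ is its output.
\end{lemma}

\begin{proof}
Fix a non-halting state $q$ and a value $v$ of the cell $j(q)$. On all
configurations with this pair, a step adds the same vector of residues. By the
Chinese remainder theorem, there is therefore $\Delta(q,v)\in\{1,\dots,P\}$ such
that, whenever $i$ encodes one of these configurations, $i-\Delta(q,v)$ encodes
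its successor. For $i<2P^2$, put $q\coloneqq i\bmod p_0$ and define
\[
w[i]\coloneqq
\begin{cases}
\text{the output of }q&\text{if $q$ is halting},\\
0&\text{if $q$ is not halting and }i<P,\\
w[i-\Delta(q,\,i\bmod p_{j(q)})]&\text{otherwise}.
\end{cases}
\]
For each $q$, the positions falling under the first two cases form a progression
on which $w$ is constant. One literal and one copy cover them. For each $(q,v)$,
the positions falling under the third case form a progression of step
$p_0p_{j(q)}$, which one copy covers. This gives the bound on $\ARC(w)$.

A halting computation never repeats a configuration, so it has fewer than $P$
steps. Each step lowers the position by at most $P$. Starting from $i\ge P^2$,
the position thus stays at least $P$, and the recursion follows the computation
until it halts.
\end{proof}

Fix a universal Turing machine $U$ with a read-only input, a binary work tape
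and constant-factor space overhead. The \emph{space-bounded Kolmogorov
complexity} $\KS(y)$ is the least integer $K\ge2$ such that $\abs y\le2^K$ and,
for some program $\pi$ of length at most $K$, the computation $U(\pi,i)$ outputs
$y[i]$ in space $K$ for every $i<\abs y$. This is a minor variant of the measure
in \citep{ABKMR}.

\begin{theorem}[Universality]
\label{thm:universal}
Every nonempty word $y$, with $K\coloneqq\KS(y)$, is an arithmetic subword of a
word $w$ such that
\[
\abs w\le2^{O(K)}\qquad\text{and}\qquad\ARC(w)=O(K^3).
\]
Conversely, every arithmetic subword $y$ of a word $w$ satisfies
$\KS(y)=O(\ARC(w)\log(2\abs w))$.
\end{theorem}

In particular, $\min_w(\ARC(wy)+\log\abs{wy})$ is polynomially related to
$\KS(y)$. Applying the theorem to the list of all outputs of a pseudorandom
generator gives the form that we will use.

\begin{proposition}[Pseudorandom subwords]
\label{prop:prg}
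For every $f\in\LIN$ there is a constant $c$ with the following property. Let
$2\le k\le L\le2^k$ be integers and put $d\coloneqq k^2/\log L$. There are a
word $w$ and a distribution $\mu$ on its arithmetic subwords of length $L$ such
that:
\begin{enumerate}
\item $\abs w\le2^{cd}$ and $\ARC(w)\le cd^3$;
\item if $D$ separates $\mu$ from the uniform distribution, then $f_k$ has a
circuit of size at most $L^c$ with $D$ gates.
\end{enumerate}
\end{proposition}

\subsection{Relation to Circuits}

If the computation takes polynomial time, much weaker systems can simulate it.

\begin{definition}
A \emph{zip parse} of a word is a factorization into phrases, each of which is
a single symbol, a factor of the text preceding the phrase, or $\zip(u,v)$ for
two equally long factors $u,v$ of that text.
\end{definition}

Without the third kind of phrase, this is an LZ77-type parse without overlaps.
Each phrase costs at most two equations, all of steps $1$ and $2$.

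A \emph{NAND circuit} with $h$ inputs is a list of nodes. The first $h$ are the
inputs, each later node is a constant or the NAND of two distinct earlier nodes,
and the last node is the output.

\begin{proposition}
\label{prop:circuits}
Let $1\le h\le W$. There are words $w,w'$ of length $2^{O(W^2)}$, depending only
on $W$, and a surjection $\rho:[8^h]\to\{0,1\}^h$, depending only on $h$, with
the following property. Let $C$ be a NAND circuit with $h$ inputs and $W$ nodes,
and put $y\coloneqq C(\rho(0))\,C(\rho(1))\cdots C(\rho(8^h-1))$. Then:
\begin{enumerate}
\item $wy$ has a system of $20$ equations, whose steps are $1$, $2$ and $16$;
\item $w'y$ has a zip parse with at most $5\log\abs{w'y}$ phrases.
\end{enumerate}
\end{proposition}

\section{The Tradeoff}

\subsection{From Predictors to Circuits}

All but one of our lower bounds go through the next lemma. The size of the
circuit that it produces does not depend on the length of $w$.

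\begin{lemma}
\label{lem:test}
Let $\Pi$ be a feasible randomized predictor with advice. Let $w$ be a word,
$16\le J\le L$, and let $\mu,\nu$ be distributions on $\{0,1\}^L$. Suppose that:
\begin{enumerate}
\item $M_\Pi(wy)\le J/16$ and $S_\Pi(wy)\le L$ for all $y$ in the support of
$\mu$;
\item there are $J$ positions at each of which the bit of $y\sim\nu$ is uniform,
conditionally on all earlier bits.
\end{enumerate}
Then a circuit of size $L^{O(1)}$ separates $\mu$ from $\nu$. The exponent
depends only on $\Pi$.
\end{lemma}

\begin{proof}
Give each round its own string of coins, and let $\omega$ be the collection of
these strings. Define $D_\omega(y)$ by running $\Pi$ on $y$ with these coins,
starting from the state that it reaches after $w$. Reject as soon as a state
used for a prediction is longer than $L$. Otherwise, accept if and only if there
are fewer than $J/4$ mistakes on $y$.

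For fixed $\omega$, this is a circuit of size $L^{O(1)}$: it simulates $L$ rounds
on states of length at most $L$, with the starting state, the coins and the
advice wired in.

For $y$ in the support of $\mu$, Markov's inequality gives
$\Pr_\omega[D_\omega(y)=1]\ge3/4$. For fixed $\omega$ and $y\sim\nu$, the
mistakes of $\Pi$ at the $J$ given positions are independent fair coins. By
Hoeffding's inequality, $D_\omega$ then accepts with probability at most
$e^{-J/8}<1/4$. By averaging, some $D_\omega$ separates $\mu$ from $\nu$.
\end{proof}

\subsection{The Characterization}

\begin{theorem}
\label{thm:main}
The following are equivalent, where $m\coloneqq\ARC(x)$ and
$n\coloneqq\abs x\ge2$.
\begin{enumerate}
\item $\PSPACE\subseteq\Ppoly$.
\item Some feasible predictor with advice satisfies $M_\Pi(x)=O(m\log n)$ and
$S_\Pi(x)=O(m\log n)$ for all $x$.
\item Some feasible randomized predictor with advice satisfies
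$M_\Pi(x)\le\poly(m,\log n)$ and $S_\Pi(x)\le\poly(m,\log n)$ for all $x$.
\end{enumerate}
If $\Ptime=\PSPACE$, then statement 2 holds without advice.
\end{theorem}

\begin{proof}
The implication $1\Rightarrow2$ and the last sentence are proved in
Appendix~\ref{app:upper}, by running the halving algorithm on a compressed
history. The implication $2\Rightarrow3$ is trivial.

Assume statement 3, and let $f\in\LIN$. For every choice of $L$ in
Proposition~\ref{prop:prg} we have $d\le k^2$. Hence, by
Proposition~\ref{prop:closure}, all $y$ in the support of $\mu$ satisfy
\[
\log\abs{wy}\le ck^2+1\qquad\text{and}\qquad\ARC(wy)\le ck^6+1.
\]
So there is an integer $a\ge1$, independent of $k$ and $L$, such that
$M_\Pi(wy)$ and $S_\Pi(wy)$ are at most $k^a$. Now choose $L\coloneqq16k^a$,
which is at most $2^k$ for large $k$. Lemma~\ref{lem:test}, with $J=L$ and $\nu$
uniform, gives a circuit of size $L^{O(1)}$ that separates $\mu$ from $\nu$. By
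Proposition~\ref{prop:prg}, $f_k$ has a circuit of size $L^{O(1)}=\poly(k)$.
Thus $\LIN\subseteq\Ppoly$, which implies statement 1.
\end{proof}

\begin{corollary}
Unless $\PSPACE\subseteq\Ppoly$, no predictor is both statistically and
computationally efficient with respect to $\ARC$. The same holds for every
measure $C$ with $C(x)\le\poly(\ARC(x),\log\abs x)$.
\end{corollary}

A stronger assumption determines how the state must grow with $n$.

\begin{theorem}
\label{thm:threshold}
Let $m\coloneqq\ARC(x)$ and $n\coloneqq\abs x\ge2$.
\begin{enumerate}
\item Suppose that, for some $f\in\LIN$ and $\gamma>0$, infinitely many $f_k$
require circuits of size $2^{\gamma k}$. Then no feasible randomized predictor
with advice has both $M_\Pi(x)$ and $S_\Pi(x)$ bounded by
$\poly(m)\cdot n^{o(1)}$.
\item For every $\delta>0$, some feasible predictor has $M_\Pi(x)=O(m\log n)$
and $S_\Pi(x)=O(m\log^2n+n^\delta)$.
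\end{enumerate}
\end{theorem}

\begin{proof}
For claim 1, suppose that $\Pi$ is such a predictor. Fix $0<\eta<1$ and repeat
the previous proof with $L\coloneqq\floor{2^{\eta k}}$. Now $d=O(k/\eta)$, so
$\abs{wy}\le2^{O(k/\eta)}$ and $\ARC(wy)\le\poly(k)$. Hence $M_\Pi(wy)$ and
$S_\Pi(wy)$ are $2^{o(k)}$, which is at most $L/16$ for large $k$. It follows
that $f_k$ has a circuit of size $L^{c'}$ for all large $k$, where $c'$ depends
only on $f$ and $\Pi$. Taking $\eta<\gamma/c'$ gives a contradiction.

For claim 2, follow the predictor of Theorem~\ref{thm:kosoy}, but store only the
time $t$ and the list of rounds with a mistake, padded to length at least
$t^\delta$. Rerunning that predictor from the start and correcting it at the
listed rounds recovers its full state. This takes time $\poly(t)$, which is
polynomial in the length of the stored state.
\end{proof}

\subsection{Failure to Beat Chance}

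The preceding theorems leave room for a predictor whose mistakes have vanishing
frequency, or one whose rounds are fast only on average. The next theorem
excludes both. It places no limit on the time of an individual round.

\begin{theorem}
\label{thm:chance}
\leavevmode
\begin{enumerate}
\item Suppose that $\PSPACE\not\subseteq\PNPpoly$. There is an infinite sequence
$x$ with $\ARC(x[:n])\le(\log n)^{o(1)}$ such that every randomized predictor
with $S_\Pi(x[:n])\le\poly(\log n)$ and $T_\Pi(x[:n])\le n\cdot\poly(\log n)$
satisfies
\[
\limsup_{n\to\infty}\frac{M_\Pi(x[:n])}{n}\ge\frac12 .
\]
\item Suppose that, for some $f\in\LIN$ and $\gamma>0$, the circuits with SAT
gates for $f_k$ have size at least $2^{\gamma k}$ for all large $k$. There are
$\delta>0$ and an infinite sequence $x$ with $\ARC(x[:n])=O(\log^4n)$ such that
every randomized predictor with $S_\Pi(x[:n])=O(n^\delta)$ and
$T_\Pi(x[:n])=O(n^{1+\delta})$ satisfies
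\[
M_\Pi(x[:n])\ge n/2-n^{1-\delta}\quad\text{for all large }n.
\]
\end{enumerate}
\end{theorem}

On these two sequences, the predictor of Theorem~\ref{thm:kosoy} makes only
$(\log n)^{1+o(1)}$ and $O(\log^5n)$ mistakes, respectively.

\textbf{Proof outline.} A random block of $L$ bits cannot be predicted by any
fast program of length $\sqrt L$, even one tailored to the block. The existence
of such a program can be tested with a SAT gate. So, by
Proposition~\ref{prop:prg}, some arithmetic subword $y$ of a simple word $w$ is
unpredictable in the same sense. The sequence $x$ consists of segments
$wyyy\cdots$. At the start of each occurrence of $y$, the predictor and its state
form a short program, which must either err on about half of $y$ or spend a long
time on it. The details are in Appendix~\ref{app:chance}.

\subsection{Restricted Systems}

The predictor of \citep{K3} uses a fixed set $R$ of arities, and its state bound
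contains a factor $(\log n)^{\abs R}$. By analogy, one might try to fix the
allowed steps of a system, or to settle for a state of size $(\log n)^{g(m)}$
for some function $g$. The next theorem, whose proof uses only the steps $1$,
$2$ and $16$, rules out both approaches.

\begin{theorem}
\label{thm:twenty}
Suppose that one-way functions exist. For each of the following classes, no
feasible randomized predictor with advice has both $M_\Pi(x)$ and $S_\Pi(x)$
bounded by $\poly(\log\abs x)$ on all words $x$ of the class:
\begin{enumerate}
\item the words with $\ARC(x)\le20$;
\item the words that have a zip parse with at most $5\log\abs x$ phrases.
\end{enumerate}
\end{theorem}

\begin{proof}
By \citet{HILL} and \citet{GGM}, there is a polynomial-time computable family
$F_z:\{0,1\}^k\to\{0,1\}$, $z\in\{0,1\}^k$, such that polynomial-size oracle
circuits cannot distinguish a random $F_z$ from a uniformly random function with
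non-negligible advantage. For every $z$ and $1\le h\le k$, the function
$v\mapsto F_z(v0^{k-h})$ has a NAND circuit with $W=\poly(k)$ nodes, where $W$
depends only on $k$.

Suppose that $\Pi$ has the stated bounds on the first class. For a function $F$
on $\{0,1\}^k$, define a word $y_F$ of length $L\coloneqq8^h$ by
$y_F[u]\coloneqq F(\rho(u)0^{k-h})$. By Proposition~\ref{prop:circuits}, every
$wy_{F_z}$ lies in the class and has length $2^{O(W^2)}$. So $M_\Pi$ and $S_\Pi$
on these words are bounded by some $B=\poly(k)$, with $B\ge1$, that does not
depend on $h$ or $z$. Take the least $h$ with $J\coloneqq2^h\ge16B$. Then
$L=\poly(k)$, and $h\le k$ for large $k$.

Let $\mu$ be the law of $y_{F_z}$ for a random $z$, and let $\nu$ be the law of
$y_F$ for a random function $F$. Under $\nu$, the bit at the first occurrence of
each of the $J$ values of $\rho$ is uniform given the earlier bits.
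Lemma~\ref{lem:test} gives a circuit of size $\poly(k)$ that separates $\mu$
from $\nu$. Since $y_F$ is computed with $L$ queries to $F$, this contradicts
pseudorandomness. For the second class, use $w'$ in place of $w$.
\end{proof}

Some questions are not settled by these results. For predictors without advice,
we have shown that $\Ptime=\PSPACE$ is sufficient and that
$\PSPACE\subseteq\Ppoly$ is necessary, and we do not close this gap. Our lower
bounds say nothing about the zipline complexities of \citep{K2}. Finally, we do
not exclude an algorithm for ARC with quasilinear total time and linear memory.

\section*{AI Disclosure}

The proofs and the text of this paper were produced by an AI system, Claude.
They have not been refereed or formally verified.

\appendix

\section{Proofs for Section~\ref{sec:arc}}
\label{app:arc}

\subsection{Universality}

\begin{proofof}{Theorem~\ref{thm:universal}}
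For the converse, let the program list a smallest system for $w$ and the
progression that carries $y$. A symbol of $w$ is found by following copies to
earlier positions until a literal is reached. This needs space
$O(\log(2\abs w))$.

For the first claim, let $\pi$ witness $\KS(y)=K$. Put
$\lambda\coloneqq\ceil{\log K}$ and $h_0\coloneqq\ceil{K/\lambda}$, and let
$p_1<p_2<\cdots$ be the primes greater than $2^\lambda$. By Chebyshev's
estimates, for each constant $A$ the first $Ah_0$ of these primes are $O(K)$, so
their product is $2^{O(K)}$. Also $p_1\cdots p_{h_0}>2^K$.

Consider a Turing machine $U'$ whose read-only input consists of $\pi$, $1^K$,
the primes $p_1,\dots,p_{h_0}$, and the residues modulo these primes of some
$i<\abs y$, written in fields of fixed width. It recovers $i$ by trying
$0,1,2,\dots$ until all residues match, and then runs $U(\pi,i)$. Its input has
length $O(K)$. Its work tape is binary, initially zero, and of length at most
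$AK$ for an absolute integer constant $A$.

We simulate $U'$ by a cell machine with $h\coloneqq(A+1)h_0$ cells. The first
$h_0$ cells hold the residues of $i$. Each other cell holds $\lambda$
consecutive bits of the work tape. The control state holds the state of $U'$,
the positions of its two heads and $O(1)$ further bits. A step of $U'$ takes two
steps of the cell machine. The first obtains the current input symbol, which is
a bit of one of the first $h_0$ cells if the head is in a residue field, and is
hard-wired otherwise. The second reads and rewrites the cell containing the
current work bit. Transitions that this simulation does not use are arbitrary.

There are $O(K^2)$ control states. Pad their number to a power of two $p_0$,
which is coprime to the other moduli, and give the initial state the number $0$.
Then $P=2^{O(K)}$, and Lemma~\ref{lem:cell} gives a word $w$ of length
$2^{O(K)}$ with $\ARC(w)=O(K^3)$.

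Finally, let $0<r<P$ be congruent to $1$ modulo $p_1,\dots,p_{h_0}$ and to $0$
modulo all other moduli. For $i<\abs y\le2^K<P$, the position $P^2+ri$ is less
than $2P^2$ and encodes the initial configuration for $i$. Hence
$w[P^2+ri]=y[i]$.
\end{proofof}

\subsection{Pseudorandom Subwords}

We use the locally list-decodable code of \citet{STV} in the following form.

\begin{lemma}[\citealp{STV}]
\label{lem:stv}
Let $2\le k\le L\le2^k$ and $f_k:\{0,1\}^k\to\{0,1\}$. There is
$g:\{0,1\}^\kappa\to\{0,1\}$, with $k\le\kappa=O(k)$, such that:
\begin{enumerate}
\item if $g'$ agrees with $g$ on a fraction at least $1/2+1/(2L)$ of the inputs,
then $f_k$ has a circuit of size $L^{O(1)}$ with $g'$ gates;
\item $g$ is computable in space $O(k)$, given $k$, $L$ and an oracle for $f_k$.
\end{enumerate}
The implied constants are absolute.
\end{lemma}

Here $g$ is the low-degree extension of the truth table of $f_k$, over a field
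of characteristic $2$ and size $L^{O(1)}$, concatenated with the Hadamard code.
Claim 1 is the decoding theorem of that paper, with the correct decoder and its
coins wired in. For claim 2, a value of the extension is a sum of $2^{O(k)}$
Lagrange interpolation terms, which can be computed and added one at a time in
space $O(k)$.

\begin{proofof}{Proposition~\ref{prop:prg}}
Let $g$ be as in Lemma~\ref{lem:stv}. We build the generator of \citet{NW} from
$g$, keeping track of the space that it uses.

\emph{The design.} Put $\ell\coloneqq\ceil{\log L}\le\kappa$, and let $Q=2^r$ be
the least power of two with $Q\ge6\kappa/\ell$. Identify each $u\in[L]$ with its
binary expansion in $\mathbb F_2^\ell$. For a Toeplitz matrix $\Lambda$ over
$\mathbb F_2$ with $r\kappa$ rows and $\ell$ columns, view $\Lambda u$ as an
element of $[Q]^\kappa$. If $\Lambda$ is random, the image of each nonzero vector
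is uniform. It has $\ell$ or more zero coordinates with probability at most
\[
\binom{\kappa}{\ell}Q^{-\ell}\le\Bigl(\frac{e\kappa}{\ell Q}\Bigr)^{\ell}
<2^{-\ell}.
\]
By a union bound, there is $\Lambda$ such that $\Lambda u$ and $\Lambda u'$
agree in fewer than $\ell$ coordinates whenever $u\ne u'$. A Toeplitz matrix is
specified by $r\kappa+\ell-1$ bits, so the first such $\Lambda$ can be found by
exhaustive search in space $O(\kappa Q)=O(d)$.

\emph{The word.} A seed $z$ is an array of bits indexed by $[\kappa]\times[Q]$.
Define $y_z\in\{0,1\}^L$ by
\[
y_z[u]\coloneqq g\bigl((z[j,(\Lambda u)_j])_{j<\kappa}\bigr).
\]
Let $\mu$ be the law of $y_z$ for a uniform seed, and let $Y$ be the
concatenation of all the $y_z$ in lexicographic order of $z$. Note that
$k\le d$. The word $Y$ has length $2^{\kappa Q}L=2^{O(d)}$. Since $f\in\LIN$,
each symbol of $Y$ is computable in space $O(d)$ from its position, $k$ and $L$.
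So $\KS(Y)=O(d)$. Theorem~\ref{thm:universal} gives a word $w$ that satisfies
claim 1 and has $Y$, hence every $y_z$, as an arithmetic subword.

\emph{Reconstruction.} Suppose that $D$ separates $\mu$ from the uniform
distribution. The hybrid argument of \citet{Yao} gives $u<L$ and a circuit of
size $O(L)$, with one $D$ gate, that computes $y_z[u]$ from $y_z[:u]$ with
probability at least $1/2+1/(2L)$. By averaging, we can fix all seed bits other
than the $\kappa$ bits read by $y_z[u]$, without lowering this probability. As a
function of the free bits, $y_z[u]$ is $g$. Each earlier symbol depends on fewer
than $\ell$ free bits, so a lookup table computes it in size $L^{O(1)}$. We
obtain a circuit of size $L^{O(1)}$, with a $D$ gate, that agrees with $g$ on a
fraction at least $1/2+1/(2L)$ of the inputs. Claim 2 follows from
Lemma~\ref{lem:stv}.
\end{proofof}

\subsection{Circuits}

\begin{proofof}{Proposition~\ref{prop:circuits}}
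\emph{The machine.} A configuration is a pair $(a,V)$, consisting of an
accumulator bit and a natural number. Write $V=8v+2\iota+b$, so that the lowest
octal digit consists of an instruction $\iota\in[4]$ and a data bit $b$. A step
moves to
\begin{equation}
\label{eq:step}
(a',\,v+b'8^{W-1}),\qquad\text{where }(a',b')\coloneqq
\begin{cases}
(a,b)&\text{if }\iota=0\text{ (skip)},\\
(b,b)&\text{if }\iota=1\text{ (load)},\\
(1-ab,b)&\text{if }\iota=2\text{ (nand)},\\
(a,a)&\text{if }\iota=3\text{ (store)}.
\end{cases}
\end{equation}
Number the steps from $0$, and number the digits by their places in the initial
$V$. Step $j$ removes digit $j$ and adds $b'$ to digit $j+W$. If the data bits
in all places from $W$ on are initially zero, no carry occurs, and the bit
written at step $j$ is read at step $j+W$. The machine thus makes repeated
passes over $W$ one-bit registers, executing one instruction at each register.

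\emph{The program.} Assign a register to each node of $C$, and put
$\tau\coloneqq W(W+1)$. We choose instructions $\iota_0,\dots,\iota_{\tau-1}$,
forming $W+1$ passes. The first pass only skips. Then each gate, in order, gets
a pass that loads its earlier argument, applies nand at its later argument and
stores the result in its own register. There are fewer than $W$ gates. The last
pass loads the output, and all other instructions are skips. Let $b_j$ be the
value of node $j$ if $j<W$ and this node is a constant, and let $b_j\coloneqq0$
otherwise. Put
\[
V_C\coloneqq8^{\tau+W}+\sum_{j<\tau}(2\iota_j+b_j)8^j .
\]
The lowest $h$ digits of $V_C$ are zero. Start the machine at $(0,V_C+u)$, where
$u<8^h$. Its first $h$ steps execute the digits of $u$, and write to the input
registers a string $\rho(u)\in\{0,1\}^h$ that depends only on $u$ and $h$. If all
octal digits of $u$ are $0$ or $1$, then $\rho(u)$ lists these digits, so $\rho$
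is surjective. The remaining steps evaluate $C$. After $\tau$ steps, the
accumulator is $C(\rho(u))=y[u]$.

\emph{Claim 1.} Define $w$, of length $2\cdot8^{\tau+W+1}$, by
\[
w[a+2V]\coloneqq
\begin{cases}
a&\text{if }V<8^{W+1},\\
w[a'+2V']&\text{otherwise, where $(a',V')$ is the successor of }(a,V).
\end{cases}
\]
The first case gives a prefix $0101\cdots$, which costs two literals and one
copy. In the second case, fix one of the $16$ triples $(a,\iota,b)$. The
definition then reads
\[
w[a+4\iota+2b+16v]=w[a'+2b'8^{W-1}+2v]\qquad(8^W\le v<8^{\tau+W}).
\]
The position on the right is smaller, because $1+2\cdot8^{W-1}<14v$. So this is
a single copy, and $w$ is well defined by $19$ equations.

Starting from $V_C+u$, the leading digit after $j\le\tau$ steps is a $1$ in
place $\tau+W-j$. Hence the second case of the definition applies exactly $\tau$
times, and $w[2V_C+2u]=y[u]$. One more copy appends $y$.

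\emph{Claim 2.} Put $\ell_0\coloneqq8^{W+1}$ and
$\ell_{j+1}\coloneqq8(\ell_j-8^{W-1})$. By induction,
\[
2\cdot8^{W+j}+8^W\le\ell_j\le8^{W+j+1}.
\]
Let $Z_{j,a}$ be the word of length $\ell_j$ whose symbol at position $V$ is the
accumulator after $j$ steps from $(a,V)$. The word $Z_{0,a}$ is constant, so
repeated doubling produces it with $3W+4$ phrases. By \eqref{eq:step},
$Z_{j+1,a}$ is the zip of eight factors of $Z_{j,0}$ and $Z_{j,1}$, each of
length $\ell_j-8^{W-1}$ and starting at position $0$ or $8^{W-1}$. A zip of
eight words is obtained by seven binary zips, using
\[
\zip(u_0,\dots,u_{2r-1})=\zip\bigl(\zip(u_0,u_2,\dots,u_{2r-2}),\,
\zip(u_1,u_3,\dots,u_{2r-1})\bigr).
\]
Let $w'$ list $Z_{0,0}$, $Z_{0,1}$ and then the results of all these binary zips
in order, up to $Z_{\tau,0}$ and $Z_{\tau,1}$. Its length is $2^{O(W^2)}$. Since
$V_C+8^h\le2\cdot8^{W+\tau}$, the word $y$ is the factor of $Z_{\tau,0}$ that
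starts at $V_C$. So $w'y$ has a zip parse with $6W+14\tau+9$ phrases. This is at
most $5\log\abs{w'y}$, because $\log\abs{w'}\ge3(W+\tau)+1$.
\end{proofof}

\section{Prediction in Polynomial Space}
\label{app:upper}

We prove the implication $1\Rightarrow2$ and the last sentence of
Theorem~\ref{thm:main}.

\textbf{Descriptions.} A \emph{description} of a word of length $n$ encodes $n$,
in self-delimiting form, and a system for the word, with every integer written
in $\ceil{\log(n+2)}$ bits. A system of $m$ equations gives a description of
length $\Theta((m+1)\log(n+2))$. Given a string of length $b$, we can decide in
space $\poly(b)$ whether it is a description, and compute any symbol of its
word. Indeed, we check that every copy points backwards and that every position
is covered, evaluate positions by following the first equation that covers them,
and check all equations against these values.

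For a word $u$, let $V_b(u)$ be the set of descriptions of length at most $b$
whose word has $u$ as a prefix. Let $b(u)$ be the least power of two with
$V_b(u)\ne\emptyset$.

\textbf{The predictor.} The state after reading $u$ consists of $\abs u$, of
$b(u)$ in unary, and of the lexicographically first element of $V_{b(u)}(u)$. It
has length $\Theta(b(u))$, and every symbol of $u$ can be computed from it in
polynomial space. The prediction is a symbol $a$ that maximizes
$\abs{V_{b(u)}(ua)}$, with ties going to $0$.

\textbf{Mistake and compression bounds.} Along the prefixes $u$ of $x$, the
value $b(u)$ is nondecreasing and at most $b(x)=O(\ARC(x)\log\abs x)$. This
bounds the state. The sets $V_b(u0)$ and $V_b(u1)$ are disjoint subsets of
$V_b(u)$. So, while $b(u)=b$, each mistake at least halves $\abs{V_b(u)}$, which
is initially less than $2^{b+1}$. At most $b+1$ mistakes are therefore made with
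this value of $b$. Summing over the powers of two up to $b(x)$ gives $O(b(x))$
mistakes.

\textbf{Feasibility.} Restricting the stored system to $u$ and adding a literal
shows that $b(ua)=O(b(u))$ for both symbols $a$. Hence the prediction and the
next state can be found by exhaustive search over descriptions of length
$O(b(u))$, in space polynomial in the length of the state. On strings that are
not states, we impose the same bound on the search and return a default value if
it fails. The outputs have linear length, so they are determined by linearly many
queries to a $\PSPACE$ language. If $\PSPACE\subseteq\Ppoly$, these queries take
polynomial time with advice. If $\Ptime=\PSPACE$, they take polynomial time
without advice.\qed

\section{Proof of Theorem~\ref{thm:chance}}
\label{app:chance}

\subsection{Unpredictable Blocks}

An \emph{online program} is a program $\pi$ for a fixed universal randomized
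machine that alternately writes a prediction and receives the next bit. We take
a machine with at most quadratic simulation overhead. On a word $y$ of length
$L$, we stop it after $L^5$ steps and take all missing predictions to be $0$.
Let $\err(\pi,y)$ be the expected fraction of mistakes.

\begin{definition}
A word $y$ of length $L$ is \emph{unpredictable} if
$\err(\pi,y)\ge1/2-2L^{-1/4}$ for every online program $\pi$ of length at most
$\sqrt L$.
\end{definition}

\begin{lemma}
\label{lem:unpredictable}
For every $f\in\LIN$ there is a constant $c'$ with the following property. If
$4\le k\le L\le2^k$ and $f_k$ has no circuit of size at most $L^{c'}$ with SAT
gates, then the word $w$ of Proposition~\ref{prop:prg} has an unpredictable
arithmetic subword of length $L$.
\end{lemma}

\begin{proof}
Put $\epsilon\coloneqq L^{-1/4}$. All programs below have length at most
$\sqrt L$.

We first reduce the randomness by sampling, as in \citep{Newman}. Choose $L^2$
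independent coin strings of length $L^5$, and let $\err'(\pi,y)$ be the average
fraction of mistakes over these strings. By Hoeffding's inequality and a union
bound, the probability that $\abs{\err'(\pi,y)-\err(\pi,y)}>\epsilon$ for some
pair $(\pi,y)$ is at most $2^{L+\sqrt L+2}\exp(-2L^{3/2})<1$. Fix a choice for
which there is no such pair.

Let $D(y)=1$ if and only if $\err'(\pi,y)\le1/2-\epsilon$ for some $\pi$. This
function has a circuit of size $L^{O(1)}$ with one SAT gate, and it accepts
every word that is not unpredictable.

Now let $y$ be uniform. For a fixed program and fixed coins, the $L$ mistake
indicators are independent fair coins. Their average $X$ satisfies
$\mathbb E\,e^{\lambda(1/2-X)}\le e^{\lambda^2/(8L)}$ for all $\lambda$. By
convexity, the same bound holds with $\err'(\pi,y)$ in place of $X$. Markov's
inequality with $\lambda=4\epsilon L$ gives
$\Pr_y[\err'(\pi,y)\le1/2-\epsilon]\le e^{-2\sqrt L}$. Hence
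\[
\Pr_y[D(y)=1]\le2^{\sqrt L+1}e^{-2\sqrt L}\le1/2 .
\]
If no word in the support of $\mu$ were unpredictable, $D$ would therefore
separate $\mu$ from the uniform distribution. Proposition~\ref{prop:prg} would
then give a circuit of size $L^{O(1)}$ with SAT gates for $f_k$.
\end{proof}

\begin{lemma}
\label{lem:block}
For every randomized predictor $\Pi$, the following holds for all large $L$.
Suppose that an unpredictable word of length $L$ occupies a block of consecutive
positions of a word $x$, and that $S_\Pi(x)\le\sqrt L/2$. If $\Pi$ spends
$\theta$ steps on this block in expectation, then its expected number of
mistakes on the block is at least $L/2-2L^{3/4}-\theta/L$.
\end{lemma}

\begin{proof}
Condition on the state at the start of the block. The code of $\Pi$ together
with this state is an online program of length at most $\sqrt L$. This program
makes at least $L/2-2L^{3/4}$ mistakes on the block in expectation. For large
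$L$, it makes the same predictions as $\Pi$ unless $\Pi$ spends more than $L^2$
steps on the block. Averaged over the state, that event has probability at most
$\theta/L^2$, and it changes the number of mistakes by at most $L$.
\end{proof}

\subsection{The Sequences}

Both sequences have the same form. We choose increasing positions $N_j$, words
$w_j$, and unpredictable arithmetic subwords $y_j$ of $w_j$, of length $L_j$.
The sequence $x$ is zero before the first $N_j$. Its \emph{segment} $j$, on the
positions from $N_j$ to $N_{j+1}-1$, is a prefix of $w_jy_jy_jy_j\cdots$. By
Proposition~\ref{prop:closure},
\begin{equation}
\label{eq:segments}
\ARC(x[:n])\le2+\sum_{j\,:\,N_j<n}(\ARC(w_j)+2).
\end{equation}
A \emph{block} is one of the complete repetitions of $y_j$ that follow $w_j$ in
segment $j$.

\begin{proofof}{claim 1 of Theorem~\ref{thm:chance}}
Take $f\in\LIN\setminus\PNPpoly$, and let $c,c'$ be its constants in
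Proposition~\ref{prop:prg} and Lemma~\ref{lem:unpredictable}. For each $j\ge3$,
infinitely many $f_k$ have no circuit of size $k^{c'j^2}$ with SAT gates. Choose
such lengths $k_j\ge j$, increasing in $j$ and so large that
$k_j^{j^2}\le2^{k_j}$ and $ck_j^2+1\le k_j^3$. Put
\[
L_j\coloneqq k_j^{j^2},\qquad N_j\coloneqq2^{k_j^j},
\]
and take $w_j,y_j$ from Lemma~\ref{lem:unpredictable}. Then
\[
\ARC(w_j)\le ck_j^6,\qquad\abs{w_j}+L_j\le2^{ck_j^2+1}\le N_j,\qquad
N_j^2\le N_{j+1}.
\]
For $N_j<n\le N_{j+1}$, equation \eqref{eq:segments} gives
$\ARC(x[:n])=O(k_j^7)=O((\log n)^{7/j})$. Thus $\ARC(x[:n])\le(\log n)^{o(1)}$.

Suppose that $S_\Pi(x[:n])\le(\log n)^a$ and $T_\Pi(x[:n])\le n(\log n)^a$ for
all large $n$. Take $n\coloneqq N_j^2$, so that $L_j=(\frac12\log n)^j$. The
blocks of segment $j$ that lie inside $x[:n]$ cover all but at most
$2N_j=2\sqrt n$ of its positions. For large $j$, Lemma~\ref{lem:block} applies
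to each of them. Summing gives
\[
M_\Pi(x[:n])\ge(n-2\sqrt n)\Bigl(\frac12-2L_j^{-1/4}\Bigr)
-\frac{n(\log n)^a}{L_j}=\Bigl(\frac12-o(1)\Bigr)n
\qquad(j\to\infty).\qedhere
\]
\end{proofof}

\begin{proofof}{claim 2 of Theorem~\ref{thm:chance}}
Fix $0<\eta<\min(1,\gamma/c')$. For all large $j$, apply
Lemma~\ref{lem:unpredictable} with $k\coloneqq j$ and
$L_j\coloneqq\floor{2^{\eta j}}$. Here $d=O(j)$. So $\ARC(w_j)=O(j^3)$, and
$\abs{w_j}+L_j\le2^{(A-1)j}$ for an integer constant $A\ge2$. Put
$N_j\coloneqq2^{Aj}$. Equation \eqref{eq:segments} gives
$\ARC(x[:n])=O(\log^4n)$.

Put $\zeta\coloneqq\eta/(3A)$ and $\delta\coloneqq\zeta/5$. For large $n$,
consider the blocks inside $x[:n]$ that belong to segments with
$N_j\ge\sqrt n$. Each has length at least $\floor{n^{\eta/(2A)}}\ge n^\zeta$.
The number of positions of $x[:n]$ outside these blocks is at most
\[
2^A\sqrt n+\sum_{j\,:\,N_j<n}2^{(A-1)j}=O(n^{1-1/A}).
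\]
Since $\delta<\zeta/2$, Lemma~\ref{lem:block} applies to all of these blocks
when $n$ is large. Summing gives
\[
M_\Pi(x[:n])\ge\frac n2-O(n^{1-1/A})-2n^{1-\zeta/4}-O(n^{1+\delta-\zeta}).
\]
Each of $1/A$, $\zeta/4$ and $\zeta-\delta$ exceeds $\delta$. Hence the
right-hand side is at least $n/2-n^{1-\delta}$ for all large $n$.
\end{proofof}

\end{document}
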